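\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\noi{\noindent}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathcal K}
\newcommand\e{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand\ind{{\bf 1}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\as}[1]{[\![#1]\!]}

\begin{document}

\title{\bf Stationary sets of integers:\\ the union problem and the growth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noi{\bf Abstract.} {\it We answer two questions on the stationary sets of Pisier. First, the union of two
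stationary sets need not be stationary, even when one of them is a Sidon set. Second, for every
$0<\alpha<1$, some stationary set has about $N^{1-\alpha}$ elements in $[1,N]$. This range of exponents is
optimal. In particular, a stationary set may fail to be $q$-Sidon, or even $q$-Rider, for every $q<2$.}
\medskip

\noi{\bf AMS Classification numbers.} Primary: 43A46; secondary: 42A55; 42A61; 05D40
\medskip

\noi{\bf Key-words.} random Fourier series; Riesz product; selectors; Sidon set; stationary set; union problem

\section{Introduction}

Throughout, $G$ is a compact abelian group with its Haar probability, and $\Gamma$ is its dual, written
additively. For $\Lambda\subset\Gamma$, the trigonometric polynomials with spectrum in $\Lambda$ form the
space ${\cal P}_\Lambda$. Given independent random signs $\eps_\gamma$, put
\[
\as f=\E\,\Big\Vert\sum_\gamma\eps_\gamma\hat f(\gamma)\gamma\Big\Vert_\infty .
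\]
This is the norm of almost surely continuous random Fourier series (\cite{MaPi}). Following Pisier
(\cite{Pi}), $\Lambda$ is \emph{stationary} when
\begin{equation}\label{stat}
\as f\leq C\,\Vert f\Vert_\infty,\qquad\forall f\in{\cal P}_\Lambda .
\end{equation}
On such a set, no choice of signs makes a polynomial much flatter than a random choice does. Sidon sets,
defined by the inequality $\Vert\hat f\Vert_1\leq C\Vert f\Vert_\infty$, are clearly stationary. So are their
finite cartesian products (\cite{Pi}), and the sets $\{3^{k_1}+\cdots+3^{k_d}\,;\ k_1<\cdots<k_d\}$
(Lef\`evre \cite{Le}). In the other direction, it is shown in \cite{Le} that stationary sets are sets of
continuity, and that the primes are not stationary.

Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza (\cite{LLQR}) considered \eqref{stat} with $p$-stable
variables, $1<p<2$, in place of the signs, and proved that it then characterizes Sidon sets. For $p<2$, two
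consequences follow. The class is stable under finite unions, by Drury's theorem (\cite{Dru}), and a set of
integers in this class has $O(\log N)$ points in $[1,N]$. The original case $p=2$ leaves two questions, which
\cite{LLQR} does not address and which, to our knowledge, have remained open.
\begin{enumerate}
\item \emph{Is the union of two stationary sets stationary?}
\item \emph{How large can a stationary set of integers be?}
\end{enumerate}
For sets of uniform convergence, the first question was answered in the negative by Fournier (\cite{Fo}). As
for the second one, all the stationary sets that we know from the literature have at most $C(\log N)^d$ points
in $[1,N]$, for some $d$. Such a bound is compulsory for \emph{$q$-Rider} sets, $q<2$, which are those
satisfying $\Vert\hat f\Vert_q\leq C\as f$, and hence for $q$-Sidon sets (see \cite{LQR}).

We shall see that Drury's theorem fails for stationary sets, and that these sets can have $N^{1-\alpha}$
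points in $[1,N]$, with $\alpha>0$ as small as we please.

Our lower bounds resemble, and in Section~4 partly follow, an argument of \cite{LLQR}, which builds on work of Pisier, Bourgain (\cite{Bo1}) and
Rodr{\'\i}guez-Piazza. To bound a norm from below, one extracts disjoint quasi-independent pieces from the
spectrum, or from the level sets of the coefficients, and one adds up their contributions by means of a
lower estimate. In \cite{LLQR} the norm is unconditional, so that the frequencies which were not extracted
can be ignored. Here it is the uniform norm, and the main task is to prevent those frequencies from
cancelling the extracted ones.
\medskip

Section~2 gathers some classical tools. The union problem is solved in Section~3 and the growth problem in
Section~4; these two sections are independent. Section~5 contains a version for finite groups and some
comments.

\section{Basic estimates}

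In this section and the next one, $c$ and $C$ are positive numerical constants. For a finitely supported
family $a$ and $t\geq1$, we set
\begin{align*}
\K_t(a)&=\sup\Big\{\sum_\gamma|a_\gamma|\,b_\gamma\,;\ 0\leq b_\gamma\leq1,\ \sum_\gamma b_\gamma^2\leq t\Big\}\\
&=\inf\big\{\Vert a'\Vert_1+\sqrt t\,\Vert a''\Vert_2\,;\ a=a'+a''\big\}.
\end{align*}
This norm governs the tails of Rademacher sums (\cite{MS}). It is invariant under rearrangements,
increasing in $|a|$, and $\K_t\leq\K_{t'}\leq\sqrt{t'/t}\,\K_t$ for $t\leq t'$.

\begin{theorem}[{\bf Salem-Zygmund, Kahane}; \cite{Ka}, Chapter~6]\label{SZ}
Let $(g_e)$ be independent signs or standard Gaussian variables, and let $(\gamma_e)$ be characters, not
necessarily distinct. Then
\[
\E\,\Big\Vert\sum_e g_ea_e\gamma_e\Big\Vert_\infty\leq C\sqrt t\,\Vert a\Vert_2
\]
in each of the following cases:

$a)$ $t=\log N$, where $N\geq3$, and either $|G|=N$, or $G=\T$ and the $\gamma_e$ lie in $[-N,N]$;

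$b)$ $t=s\log k$, where $k\geq2$, $G=\T^s$, and the $\gamma_e\in\Z^s$ have $\ell_1$-norm at most $k$.
\end{theorem}

Splitting $\hat f=a'+a''$, we deduce in case $a)$ that
\begin{equation}\label{upperK}
\as f\leq C\,\K_{\log N}(\hat f).
\end{equation}

Two elementary facts will also be used.

\begin{lemma}\label{anti}
Let $(\xi_e)$ be independent random variables with $|\xi_e|=1$ and $|\E\,\xi_e|\leq1/2$. Then
$\E\,|\sum_ea_e\xi_e|\geq\frac14\Vert a\Vert_2$.
\end{lemma}

\noi{\bf Proof.} Let $(\xi'_e)$ be an independent copy. Since $\E\,|\xi_e-\xi'_e|^2\geq3/2$ and
$|\xi_e-\xi'_e|\leq2$, we have $\E\,|\xi_e-\xi'_e|\geq3/4$. Symmetry and the inequalities of Khintchine and
Minkowski give
\[
2\,\E\,\Big|\sum a_e\xi_e\Big|\geq\E\,\Big|\sum\eps_ea_e(\xi_e-\xi'_e)\Big|
\geq\frac{3}{4\sqrt2}\,\Vert a\Vert_2 .\eqno\square
\]

\begin{lemma}\label{selec}
Let $\varphi\colon\Gamma\to[0,1]$ satisfy $\sum_\gamma\varphi(\gamma)\leq N^{\alpha/2}m$. Let $\Lambda_0$
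contain the points of the support of $\varphi$ independently, each with probability at most $N^{-\alpha}$.
Then
\[
\PP\Big(\sum_{\gamma\in\Lambda_0}\varphi(\gamma)>16\,m/\alpha\Big)\leq\e^mN^{-8m}.
\]
\end{lemma}

\noi{\bf Proof.} Put $\lambda=\frac\alpha2\log N$. By convexity, $\e^{\lambda\varphi}-1\leq N^{\alpha/2}\varphi$.
Hence $\E\exp(\lambda\sum_{\Lambda_0}\varphi)\leq\e^m$, and Markov's inequality applies.\hfill$\square$

\section{Stationarity is not preserved by unions}

This section is devoted to the following result.

\begin{theorem}\label{union}
There exist a Sidon set $S\subset\Z$ and a stationary set $\Lambda\subset\Z$ such that $S\cup\Lambda$ is not
stationary.
\end{theorem}

It will follow from a finite version. The coordinates of a torus $\T^Y$ are denoted by $z_v$, $v\in Y$.

\begin{proposition}\label{finite union}
For each $k\geq2$, there are a finite set $Y$ and a finite set $\Lambda_k$ of characters of $\T^Y$, each of
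them a product of at least two distinct variables with exponents $\pm1$, such that:

$a)$ $\as f\leq C\max\re f$ for every $f\in{\cal P}_{\Lambda_k}$;

$b)$ for some linear combination $g$ of the $z_v$ and $\bar z_v$, and some $h\in{\cal P}_{\Lambda_k}$, one has
$\Vert\hat g\Vert_1=\sqrt k$ and $\Vert g+h\Vert_\infty\leq5$.
\end{proposition}

\noi{\bf Proof of Theorem~\ref{union}.} Use disjoint sets of variables for the different values of $k$, and
list all the variables as $z_1,z_2,\ldots$. Choose $\delta_k>0$ such that
$\delta_k\Vert\hat f\Vert_1\leq\as f/(2C)$ on ${\cal P}_{\Lambda_k}$. We shall substitute
$z_v=\e^{i\lambda_vt}$, where $\lambda_v\in\N$ and $\lambda_{v+1}\geq3\lambda_v$, and write $\tilde f$ for the
polynomial on $\T$ obtained from $f$. Distinct characters with exponents $0,\pm1$ remain distinct.

Let the ratios $\lambda_{v+1}/\lambda_v$ increase fast enough. By the usual argument of nested intervals,
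for every $z$ there is then a $t$ with $|\tilde\gamma(t)-\gamma(z)|\leq\delta_k$ for all $k$ and all
$\gamma\in\Lambda_k$. Let $\Lambda$ be the union of the images of the $\Lambda_k$. For a finite sum
$f=\sum f_k$ with $f_k\in{\cal P}_{\Lambda_k}$, all the $\re f_k$ can be maximized at the same point $z$, so
that
\[
\Vert\tilde f\Vert_\infty\geq\sum_k\big(\max\re f_k-\delta_k\Vert\hat f_k\Vert_1\big)
\geq\frac1{2C}\sum_k\as{f_k}\geq\frac1{2C}\,\as{\tilde f}.
\]
Thus $\Lambda$ is stationary. The set $S=\{\pm\lambda_v\}$ is Sidon. With $g,h$ as in $b)$, we have
$\as{\tilde g+\tilde h}\geq\as{\tilde g}\geq c\sqrt k$, whereas $\Vert\tilde g+\tilde h\Vert_\infty\leq5$.
Hence $S\cup\Lambda$ is not stationary.\hfill$\square$
\medskip

We turn to the construction of $\Lambda_k$. The set $Y$ will be the disjoint union of \emph{levels}
$Y_1,\ldots,Y_k$, of sizes $n_1\leq\cdots\leq n_k$. Put $u_j=n_j^{-1}\sum_{v\in Y_j}z_v$. A \emph{type}
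$\tau=(J,\sigma)$ consists of a set $J\subset\{1,\ldots,k\}$ with $|J|\geq2$ and of signs
$(\sigma_j)_{j\in J}$. Let $U_\tau$ be the product over $j\in J$ of $u_j$ or $\bar u_j$, according as
$\sigma_j=1$ or $-1$. We start from a product of the kind used by Salem and Zygmund (\cite{SaZy}):
\begin{equation}\label{product}
\prod_{j=1}^k\Big(1+\frac{i}{\sqrt k}\re u_j\Big)=1+g+\sum_\tau\Big(\frac{i}{2\sqrt k}\Big)^{|J|}U_\tau,
\qquad g=\frac i{\sqrt k}\sum_{j=1}^k\re u_j .
\end{equation}
Its modulus is at most $\sqrt\e$, and $\Vert\hat g\Vert_1=\sqrt k$. We shall replace each $U_\tau$ by an average
of a few of its monomials, as in Maurey's empirical method.

An \emph{edge} $e$ of type $\tau$ consists of one vertex $e_j\in Y_j$ for each $j\in J$. Its character is
$\gamma_e=\prod_{j\in J}z_{e_j}^{\sigma_j}$. Its vertices in the highest and in the second highest level of
$J$ are denoted by $t(e)$ and $s(e)$, and are called its two \emph{ends}. The \emph{incidence graph} of a
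family of edges is the bipartite graph joining each edge to all its vertices. Finally, we put
$T_i=k^4n_{i-1}$ for $2\leq i\leq k$.

\begin{lemma}\label{hypergraph}
The sizes $n_j$ and a family ${\cal E}$ of edges can be chosen so that:

$(i)$ $\Vert g+h\Vert_\infty\leq5$ for some linear combination $h$ of the $\gamma_e$, $e\in{\cal E}$;

$(ii)$ the incidence graph of ${\cal E}$ has no cycle of length $\leq4k$;

$(iii)$ for $2\leq i\leq k$ and $b\leq2kT_i$, any $b$ edges with $s(e)\in Y_i\cup\cdots\cup Y_k$ have
altogether at least $b/3$ distinct ends.
\end{lemma}

\noi{\bf Proof.} For each type $\tau$, with $j=\max J$, draw $Dn_j$ edges of this type, uniformly and
independently. The average $f_\tau$ of their characters has expectation $U_\tau$, and involves at most $kn_j$
variables. By symmetrization and Theorem~\ref{SZ},
\[
\E\,\Vert f_\tau-U_\tau\Vert_\infty\leq C\sqrt{(k\log k)/D}.
\]
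We fix an integer $D=D(k)$ so large that $\sum_\tau\Vert f_\tau-U_\tau\Vert_\infty\leq1$ with probability at
least $9/10$. The total number of edges is at most $M=3^kDn_k$.

Next, we fix the ratios $n_k/n_{k-1},\ldots,n_2/n_1$, in this order, as integers so large that
\[
\frac M{n_i}\Big(\frac{2kT_i}{n_i}\Big)^{2/3}\leq\frac1{1000\,k}\,,\qquad2\leq i\leq k .
\]
Consider $b$ of the draws, of types as in $(iii)$, and reveal their $2b$ ends one at a time. Each end repeats
an earlier one with conditional probability at most $2b/n_i\leq1$. A failure of $(iii)$ requires more than
$5b/3$ repetitions. For given $i$ and $b$, its probability is therefore at most
\[
\Big(\frac{\e M}b\Big)^b4^b\Big(\frac{2b}{n_i}\Big)^{5b/3}
\leq\Big[35\,\frac M{n_i}\Big(\frac b{n_i}\Big)^{2/3}\Big]^b\leq\Big(\frac{35}{1000\,k}\Big)^b .
\]
So $(iii)$ holds with probability at least $9/10$.

The expected number of cycles of length $2\ell$ is at most $M^\ell(kn_k)^\ell n_1^{-2\ell}$, which only depends
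on $k$, $\ell$ and the ratios just fixed. With probability at least $9/10$, the number of cycles of length
$\leq4k$ is thus bounded independently of $n_1$.

Take an outcome with these three properties, and delete one edge from each short cycle. If $n_1$ is large,
removing the corresponding terms changes $\sum_\tau\Vert f_\tau-U_\tau\Vert_\infty$ by at most $1$. By
\eqref{product}, the polynomial $h=\sum_\tau(i/2\sqrt k)^{|J|}f_\tau$ then satisfies
$\Vert g+h\Vert_\infty\leq\sqrt\e+1+2\leq5$.\hfill$\square$
\medskip

We take $\Lambda_k=\{\gamma_e\,;\ e\in{\cal E}\}$; these characters are distinct by $(ii)$. Part $b)$ of
Proposition~\ref{finite union} is $(i)$. For $f=\sum_ea_e\gamma_e$, define
\[
w_v=\Big(\sum_{e\,:\ v\in\{s(e),t(e)\}}|a_e|^2\Big)^{1/2},\qquad W(f)=\sum_{v\in Y}w_v .
\]
Part $a)$ results from the next two lemmas, whose constants do not depend on $k$. In the first one, the
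spectrum is cut into disjoint quasi-independent pieces, one for each vertex. The absence of short cycles is
used to produce independence, as in the local algorithms of \cite{Ba}.

\begin{lemma}[{\bf Lower estimate}]\label{lower}
$W(f)\leq40\,\max\re f$.
\end{lemma}

\noi{\bf Proof.} Put the levels in an arbitrary order. Let $B_v$ be the set of edges whose last vertex, for
this order, is $v$. We claim that
\begin{equation}\label{rows}
\max\re f\geq\frac18\sum_v\Big(\sum_{e\in B_v}|a_e|^2\Big)^{1/2}.
\end{equation}
After conjugating some terms, we can write $\re f=\sum_v\re(z_vh_v)$, with $h_v=\sum_{e\in B_v}a'_e\xi_e$.
Here $|a'_e|=|a_e|$, and $\xi_e$ is a non-empty product of the variables $z_w^{\pm1}$, $w\in e\setminus\{v\}$.

We choose $z$ at random, level after level. Given the earlier levels, $z_v$ is drawn with the density
$\zeta\mapsto1+\re(\zeta h_v/|h_v|)$ on $\T$, or uniformly if $h_v=0$. Each vertex uses its own independent
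source of randomness. Then $\E\re(z_vh_v)=\frac12\E\,|h_v|$. Conditioning on all the levels which precede the
last variable of $\xi_e$, we also get $|\E\,\xi_e|\leq1/2$.

Say that a vertex $w$ \emph{leads} to all the other vertices of the edges of $B_w$. The variable $\xi_e$
depends only on the sources at the vertices of $e\setminus\{v\}$ and at those to which they lead, in one or
several steps. For distinct $e,e'\in B_v$, these two sets of vertices are disjoint. Otherwise the incidence
graph would contain two different paths of length $\leq2k$ from $v$ to the same vertex, contrary to $(ii)$.
Hence the $\xi_e$, $e\in B_v$, are independent, and Lemma~\ref{anti} yields \eqref{rows}.

Let
\[
W_1=\sum_v\Big(\sum_{t(e)=v}|a_e|^2\Big)^{1/2},\qquad W_2=\sum_v\Big(\sum_{s(e)=v}|a_e|^2\Big)^{1/2}.
\]
With the natural order, \eqref{rows} reads $W_1\leq8\max\re f$. Now mark each level independently with
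probability $1/2$. List the marked levels first, and then the others in increasing order. If the level of
$t(e)$ is marked and that of $s(e)$ is not, then $e\in B_{s(e)}$; this has probability $1/4$. Since
$\Vert x\ind_B\Vert_2\geq\Vert x\ind_B\Vert_2^2/\Vert x\Vert_2$ for every $x\neq0$, averaging \eqref{rows} gives
$W_2\leq32\max\re f$. Finally, $W(f)\leq W_1+W_2$.\hfill$\square$

\begin{lemma}[{\bf Upper estimate}]\label{upper}
$\as f\leq C\,W(f)$.
\end{lemma}

\noi{\bf Proof.} Write $\gamma_e=z_{t(e)}^{\pm1}z_{s(e)}^{\pm1}\chi_e$, and $W=W(f)$. Up to a constant,
$\as f$ is at most the expected supremum of the Gaussian process $\sum_eg_e\re(\omega a_e\gamma_e(z))$, indexed by
$(\omega,z)\in\T\times\T^Y$. The variance of an increment of this process is at most
\[
4\sum_e|a_e|^2\Big(|\omega-\omega'|^2+|z_{t(e)}-z'_{t(e)}|^2+|z_{s(e)}-z'_{s(e)}|^2
+|\chi_e(z)-\chi_e(z')|^2\Big).
\]
By the Sudakov-Fernique inequality (\cite{LeTa}, Chapter~3), we may compare it with the sum of four
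independent processes, one for each term. With complex Gaussian variables $G_e$, we obtain
\[
\as f\leq C\Big(\Vert a\Vert_2+W_1+W_2+\E\,\Big\Vert\sum_eG_ea_e\chi_e\Big\Vert_\infty\Big).
\]
Each of the first three terms is at most $W$. To bound the last one, let ${\cal E}_i=\{e\,;\ s(e)\in Y_i\}$.
On ${\cal E}_1$ we have $\chi_e=1$, and these edges contribute at most $C\Vert a\Vert_2$.

For $i\geq2$, let $A_i$ be the set of edges of ${\cal E}_i$ both of whose ends satisfy $w_v>3W/T_i$. Fewer than
$T_i/3$ vertices satisfy this inequality, so $|A_i|<T_i$ by $(iii)$. Moreover,
\[
\sum_{e\in{\cal E}_i\setminus A_i}|a_e|^2\leq\sum_{w_v\leq3W/T_i}w_v^2\leq\frac{3W^2}{T_i}\,\cdot
\]
For $e\in{\cal E}_i$, the characters $\chi_e$ involve at most $kn_{i-1}$ variables altogether. By
Theorem~\ref{SZ}, the contribution of ${\cal E}_i\setminus A_i$ is at most
$Ck\sqrt{n_{i-1}}\,W/\sqrt{T_i}=CW/k$. The sum over $i$ is at most $CW$.

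There remains $A=\bigcup_iA_i$. Take any $b$ edges of $A$, and let $i$ be the first index with $2kT_i\geq b$. At
most $b/2$ of these edges belong to the sets $A_{i'}$ with $i'<i$. By $(iii)$, the others have at least $b/6$
ends. By Hall's marriage theorem, each edge of $A$ can therefore be assigned to one of its ends, no vertex
being used more than six times. Hence $\sum_{e\in A}|a_e|\leq\sqrt6\,W$. This proves the lemma, and with it
Proposition~\ref{finite union}.\hfill$\square$

\section{Stationary sets can have polynomial growth}

Fix $0<\alpha<1$. Let $\Lambda_0$ contain the integers $k\geq1$ independently, with probabilities $k^{-\alpha}$.
We keep its isolated points:
\[
\Lambda=\big\{k\in\Lambda_0\,;\ |k-k'|>k^{\alpha/2}\ \text{ for all }k'\in\Lambda_0\setminus\{k\}\big\}.
\]
Put $N_r=2^{2^r}$, $I_1=[-N_1,N_1]$, and $I_r=\{k\in\Z\,;\ N_{r-1}<|k|\leq N_r\}$ for $r\geq2$.

\begin{theorem}\label{growth}
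Almost surely, $|\Lambda\cap[1,N]|\sim N^{1-\alpha}/(1-\alpha)$, and there is a constant $C$ such that
\begin{equation}\label{main ineq}
\sum_{r\geq1}\K_{\log N_r}(\hat f\,\ind_{I_r})\leq C\,\Vert f\Vert_\infty,\qquad\forall f\in{\cal P}_\Lambda .
\end{equation}
In particular, $\Lambda$ is almost surely stationary.
\end{theorem}

A quasi-independent subset of $[1,N]$ has $O(\log N)$ elements, which is far too few for our purpose. We shall
extract instead a fixed proportion of the frequencies at each level, asking only that they behave
independently inside one Riesz product. At each step of the extraction some frequencies are forbidden. The
forbidden set is determined by the previous steps, and for this reason it contains few points of
$\Lambda_0$. This use of selectors originates in Bourgain's work on $\Lambda(p)$-sets (\cite{Bo2}; see also
\cite{BIK}).

The next proposition treats one scale, in an arbitrary group. There, $I$ is the set of frequencies on
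which we want to gain, and $Z$ is a set of low frequencies which must not be disturbed.

\begin{proposition}\label{one scale}
Let $0<\alpha_1\leq\alpha_0\leq1$ and $\beta=\alpha_1/40$. There are $c_1,C_1>0$, depending only on $\alpha_1$,
such that the following holds for $0<\kappa\leq\beta$ and $N\geq N(\alpha_1,\kappa)$.

Let $U,Z,I$ be finite symmetric subsets of $\Gamma$ with
\[
0\in U,\quad U+U\subset Z,\quad I\cap(Z+U)=\emptyset,\quad|U|\leq N^\beta,\quad|Z|\leq N^{\alpha_0/4}.
\]
Let ${\cal F}$ be a set of at most $N$ probability densities in ${\cal P}_U$. Let
$\Omega\subset\Gamma\setminus Z$, with $|\Omega|\leq N^2$, and let $\Lambda_0\subset\Omega$ contain the points of
$\Omega$ independently, with probabilities at most $N^{-\alpha_1}$, and at most $N^{-\alpha_0}$ on $I$.

Then the following is true with probability at least $1-1/N$. Let $f$ be a real polynomial, and let $E$ be
the part of its spectrum outside $Z$. Assume that $E\subset\Lambda_0\cup(-\Lambda_0)$ and that
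\begin{equation}\label{separation}
(\gamma+U+U)\cap E=\{\gamma\},\qquad\forall\gamma\in E\cap I .
\end{equation}
Then, for every $R_0\in{\cal F}$,
\begin{equation}\label{gain}
\max f\geq\int fR_0+c_1\kappa\,\K_{\log N}(\hat f\ind_I)-C_1\kappa^2\,\K_{\log N}(\hat f\ind_E)
-N^{-\beta/4}\Vert f\Vert_\infty .
\end{equation}
\end{proposition}

We first deduce the theorem.
\medskip

\noi{\bf Proof of Theorem~\ref{growth}.} By the law of large numbers, $\Lambda_0$ has the announced growth.
The probability that $k\in\Lambda_0\setminus\Lambda$ is $O(k^{-3\alpha/2})$. Hence
$\E\,|(\Lambda_0\setminus\Lambda)\cap[1,N]|=O(N^{1-\alpha-\eps})$ for some $\eps>0$. By Markov's inequality and the
Borel-Cantelli lemma along the powers of $2$, the deleted points are almost surely negligible.

Choose an integer $l$ with $2^{-l}<\alpha/8$, and put $\alpha_0=\alpha/2$ and $\alpha_1=2^{-l}\alpha$. This fixes
$\beta,c_1,C_1$. Choose then $L>l$ with $2^{-L}<\beta$, and $\kappa\in(0,\beta]$ with
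\begin{equation}\label{kappa}
C_1\,2^{l/2}(l+1)\,\kappa\leq c_1/4 .
\end{equation}
Let $\Phi_r$ be the Fej\'er kernel with coefficients $(1-|k|/N_r)_+$. For large $r$, we apply
Proposition~\ref{one scale} to $\Lambda_0\cap\Omega$, with
\[
N=N_r,\quad I=I_r,\quad U=[-N_{r-L},N_{r-L}],\quad Z=[-N_{r-l},N_{r-l}],\quad\Omega=(N_{r-l},N_{r+1}].
\]
The family ${\cal F}$ consists of the translates of $\Phi_{r-L}$ by the multiples of $2\pi/N$. All the
assumptions hold. Since $\sum1/N_r<\infty$, almost surely so does the conclusion, for all $r\geq r_0$.

Passing to the real part, it is enough to prove \eqref{main ineq} for a real $f$ with spectrum in
$\Lambda\cup(-\Lambda)$. Put
\[
k_r=\K_{\log N_r}(\hat f\ind_{I_r}),\qquad M_r=\max\,(f\ast\Phi_r).
\]
We use \eqref{gain} for $f\ast\Phi_{r+1}$. Condition \eqref{separation} is satisfied, because
$2N_{r-L}<N^{\alpha/4}\leq|\gamma|^{\alpha/2}$ on $I_r$. Convolution with $\Phi_{r+1}$ multiplies the
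coefficients on $I_r$ by at least $1/2$, and it changes $f\ast\Phi_{r-L}$ uniformly by at most
$2(N_{r-L}/N)^2\Vert f\Vert_\infty$. By Bernstein's inequality, some $R_0\in{\cal F}$ therefore satisfies
\[
\int(f\ast\Phi_{r+1})\,R_0\geq M_{r-L}-N^{-1/2}\Vert f\Vert_\infty .
\]
We obtain, for $r\geq r_0$,
\[
M_{r+1}-M_{r-L}\geq\frac{c_1\kappa}2\,k_r-C_1\kappa^2\,2^{l/2}\sum_{r-l<s\leq r+1}k_s
-2N_r^{-\beta/4}\Vert f\Vert_\infty .
\]
Let us add these inequalities. The partial sums of the left-hand sides telescope, and are at most
$2(L+1)\Vert f\Vert_\infty$. Each $k_s$ occurs at most $l+1$ times with a minus sign, and
$\sum_{s<r_0}k_s\leq C(r_0)\Vert f\Vert_\infty$. In view of \eqref{kappa}, we get \eqref{main ineq}. Stationarity
follows by applying \eqref{upperK} to each block $I_r$.\hfill$\square$
\bigskip

\noi{\bf Proof of Proposition~\ref{one scale}.} We put
\[
n=\log N,\qquad T=N^{3\beta},\qquad\eta=N^{-\beta},\qquad\rho=N^{-\beta/3},\qquad\K=\K_n ,
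\]
and we assume throughout that $N$ is large. The numbers $\theta_j=\kappa2^{-j}$, $0\leq j\leq2n$, are called
\emph{amplitudes}.
\medskip

\noi{\it Step 1. Truncated Riesz products.} For a function $R\geq0$, let $R'=\min(R,T)$, and split
$R'=R^U+H$, where $R^U$ is the part of the Fourier series of $R'$ carried by $U$.

A \emph{word} of length $m$ consists of some $R_0\in{\cal F}$ and of triples $(\gamma_i,\zeta_i,b_i)$,
$1\leq i\leq m$, where $\gamma_i\in\Omega$, $\zeta_i^4=1$, and $b_1\geq\cdots\geq b_m$ are amplitudes. It
defines non-negative functions
\[
R_i=R_{i-1}+b_iu_iR'_{i-1},\qquad u_i=\re(\zeta_i\gamma_i).
\]
We separate the main terms from the rest, which we group according to the amplitude:
\begin{equation}\label{decomp}
R_m=R_0+\sum_{i\leq m}P_i+\sum_j\Delta_j,\qquad P_i=b_iu_iR^U_{i-1},\quad
\Delta_j=\sum_{i\leq m,\ b_i=\theta_j}b_iu_iH_{i-1}.
\end{equation}
Let $\hat V_j(\xi)$ be the point nearest to $\hat\Delta_j(\xi)$ in the closed disc of centre $0$ and radius
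$8\kappa\theta_j\ind_{\Gamma\setminus Z}(\xi)$, and let $D_j=\Delta_j-V_j$. These functions are real, and
\begin{equation}\label{V}
|\hat V_j|\leq8\kappa\theta_j,\qquad\hat V_j=0\ \text{ on }Z .
\end{equation}
The extraction will keep the $D_j$ small in $L^2$.

Suppose that we are given a word of length $m-1$ and the next amplitude $b=\theta_j$. Write
$R,H,\Delta,D$ for $R_{m-1}$, $H_{m-1}$ and the current $\Delta_j,D_j$, and put
\[
X=Z\cup\{\xi\,;\ |\hat\Delta(\xi)|>4\kappa b\}.
\]
A frequency $\gamma\in I$ is \emph{allowed} if
\begin{equation}\label{allowed}
|\widehat{RR'}(\gamma)|\leq b,\qquad|\widehat{DH}(\gamma)|\leq\eta b,\qquad
\sum_{\xi\in X}|\hat H(\xi-\gamma)|^2\leq\eta .
\end{equation}
The other frequencies of $I$ form the \emph{forbidden set} $F$. The sets $X$ and $F$ are symmetric. For $m=1$
we have $F=\emptyset$: indeed $R_0\leq|U|\leq T$, so $H=0$, and the spectrum of $R_0^2$ lies in $Z$.

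We call a word \emph{good} if each $\gamma_i$ is allowed at its turn, if the sets $\{\pm\gamma_i\}+U$ are
pairwise disjoint, and if
\begin{equation}\label{amplitudes}
\sum_ib_i^2\leq2\kappa^2n,\qquad b_i^{-2}\leq N^\beta i\quad\text{for all }i .
\end{equation}

\noi{\it Step 2. Good words.} We claim that every good word satisfies
\begin{equation}\label{invariants}
\Vert R_m\Vert_2^2+2\leq(N^\beta+2)\prod_{i\leq m}(1+b_i^2),\qquad
\Vert D_j\Vert_2^2\leq3\eta\sum_{i\leq m,\ b_i=\theta_j}b_i^2 ,
\end{equation}
and consequently
\begin{equation}\label{consequences}
\begin{gathered}
\Vert R_m\Vert_2^2\leq2N^{2\beta},\qquad\sum_j\Vert D_j\Vert_2\leq\rho,\qquad\Big|\int R_m-1\Big|\leq\rho,\\
\int R'_m\geq\frac12\,,\qquad\Vert\hat H_m\Vert_\infty\leq4\kappa .
\end{gathered}
\end{equation}
We argue by induction on $m$. For $m=0$, \eqref{invariants} holds since $\Vert R_0\Vert_2^2\leq|U|$.

Let us deduce \eqref{consequences} from \eqref{invariants}. The first two bounds follow from
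\eqref{amplitudes}, from $2\kappa^2\leq\beta$ and from the Cauchy-Schwarz inequality. The spectra of the $P_i$
avoid $Z$, so \eqref{decomp} and \eqref{V} give the third one. These spectra are pairwise disjoint, and
$|\hat P_i|\leq b_i\int R_{i-1}\leq2\kappa$. Hence, for $\xi\notin U$,
\[
|\hat R_m(\xi)|\leq2\kappa+16\kappa^2+\rho\leq3\kappa .
\]
Since $\Vert R_m-R'_m\Vert_1\leq\Vert R_m\Vert_2^2/T\leq2N^{-\beta}$, the last two bounds follow.

We now pass from $m-1$ to $m$, with the notation of \eqref{allowed}. The first condition there gives
$\Vert R_m\Vert_2^2\leq(1+b^2)\Vert R\Vert_2^2+2b^2$, which is the first half of \eqref{invariants}. Among the
$\Delta_j$, only $\Delta$ changes, and its increment $v=bu_mH$ satisfies $|\hat v|\leq4\kappa b$. Let $D^+$ be
the new value of $D$. Outside $X$, both $\hat D$ and $\hat D^+$ vanish. On $X$, the definition by nearest points
gives $|\hat D^+|\leq|\hat D+\hat v|$. By the last two conditions of \eqref{allowed}, and by symmetry,
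\[
\Vert D^+\Vert_2^2\leq\Vert D\Vert_2^2+2b\int u_mDH+\sum_{\xi\in X}|\hat v(\xi)|^2
\leq\Vert D\Vert_2^2+3\eta b^2 .
\]
This proves the claim.

The function $\Delta_j$ is the difference of two of the $R_i$, minus a sum of some $P_i$. The latter are
orthogonal, with $\Vert P_i\Vert_2\leq b_i\Vert R_{i-1}\Vert_2$. Therefore
\begin{equation}\label{Delta}
\Vert\Delta_j\Vert_2^2\leq9nN^{2\beta}.
\end{equation}
We can now bound the forbidden set after a good word of length $m-1$, if $b^{-2}\leq N^\beta m$. We have
$\Vert D\Vert_2\leq1$ and $\Vert H\Vert_\infty\leq T+2|U|\leq2T$, and \eqref{Delta} gives
$|X|\leq|Z|+N^{4\beta}m$. By Parseval's formula, the three conditions of \eqref{allowed} exclude respectively
at most
\[
\frac{T^2\Vert R\Vert_2^2}{b^2}\,,\qquad\frac{4T^2}{\eta^2b^2}\,,\qquad\frac{|X|\,\Vert R\Vert_2^2}\eta
\]
frequencies. Hence
\begin{equation}\label{size F}
|F|\leq N^{10\beta}|Z|\,m\leq N^{\alpha_0/2}m .
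\end{equation}

\noi{\it Step 3. The random event.} To a good word of length $m$, whose last amplitude is $\theta_j$, we attach
the even function
\[
\varphi=\min\big(1,|\hat\Delta_j|^2/(\eta\theta_j)^2\big).
\]
By \eqref{amplitudes} and \eqref{Delta}, $\sum\varphi\leq N^{6\beta}m\leq N^{\alpha_1/2}m$.

The definitions of good words, of $F$ and of $\varphi$ do not involve $\Lambda_0$. For each $m\geq1$ there are
at most $N^{4m}$ sets $F$ as in \eqref{size F}, and at most $N^{4m}$ functions $\varphi$. We apply
Lemma~\ref{selec} to $\ind_F$ with the exponent $\alpha_0$, and to $\varphi$ with the exponent $\alpha_1$. Let
$A=\lceil32/\alpha_1\rceil$. Outside an event of probability at most $\sum_m2\e^mN^{-4m}\leq1/N$, we have, for
all $m$ and all of them,
\begin{equation}\label{event}
\big|F\cap\big(\Lambda_0\cup(-\Lambda_0)\big)\big|\leq Am,\qquad
\sum_{\gamma\in\Lambda_0\cup(-\Lambda_0)}\varphi(\gamma)\leq Am .
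\end{equation}
From now on, $\Lambda_0$ is fixed and satisfies \eqref{event}.
\medskip

\noi{\it Step 4. The extraction.} Let $f$ and $R_0$ be as in the statement. We may assume that
$E\cap I\neq\emptyset$. List the pairs $\{\pm\gamma\}\subset E\cap I$ so that the corresponding moduli
$a_1\geq\cdots\geq a_M$ of $\hat f$ decrease. Put $B=A+1$, $m^*=\max(1,\lfloor M/B\rfloor)$, and
\[
\tilde a_1=a_1,\qquad\tilde a_m=a_{Bm}\quad(2\leq m\leq m^*).
\]
The sequence $a$ is dominated by the one in which each $\tilde a_m$ is repeated $2B$ times. Thus
$\K(\hat f\ind_I)\leq4B\,\K(\tilde a)$. Choose $1\geq t_1\geq\cdots\geq t_{m^*}\geq0$ with $\sum t_m^2\leq n$
and $\sum t_m\tilde a_m=\K(\tilde a)$. Let $b_m$ be the largest amplitude not exceeding
$\kappa\max\big(t_m,(nm)^{-1/2}\big)$. Since $m^*\leq N^2$, this amplitude exists, \eqref{amplitudes} holds,
and $b_m\geq\kappa t_m/2$.

We build a word starting from $R_0$. At step $m$, we take the first pair which is allowed and has not yet been
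used, and we call $\gamma_m$ an element of this pair lying in $\Lambda_0$. By \eqref{separation}, the word remains
good. For $m=1$, nothing is forbidden. For $m\geq2$, \eqref{event} shows that a suitable pair is found among the
first $Bm$. So $|\hat f(\gamma_m)|\geq\tilde a_m$, and we can choose $\zeta_m$ such that
$\int fu_m\geq\tilde a_m/2$.

The set $\gamma_m+U$ meets the spectrum of $f$ only at $\gamma_m$. Hence
$\int fP_m=b_m\big(\int R'_{m-1}\big)\big(\int fu_m\big)$, and
\begin{equation}\label{main term}
\sum_m\int fP_m\geq\frac14\sum_mb_m\tilde a_m\geq\frac\kappa{32B}\,\K(\hat f\ind_I).
\end{equation}

\noi{\it Step 5. The other frequencies.} For each amplitude $\theta_j$ which occurs in the word, let $m_j$ be
the last step at which it is used. We have
\begin{equation}\label{hardy}
\sum_j\theta_j^2m_j\leq\sum_m\ \sum_{j\,:\ \theta_j\leq b_m}\theta_j^2\leq\frac43\sum_mb_m^2\leq3\kappa^2n .
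\end{equation}
Let $E_j=\{\xi\in E\,;\ |\hat\Delta_j(\xi)|>\eta\theta_j\}$. Apply the second half of \eqref{event} to the first
$m_j$ steps. Since $|\hat V_j|\leq|\hat\Delta_j|$, we find
\[
|E_j|\leq Am_j,\qquad\Vert\hat V_j\ind_{E\setminus E_j}\Vert_2^2\leq A\eta^2\theta_j^2m_j .
\]
By \eqref{hardy}, it follows that $\sum_j\Vert\hat V_j\ind_{E\setminus E_j}\Vert_2\leq\rho$.

Consider next $y=\sum_j\hat V_j\ind_{E_j}$. If $j$ is the first index such that $\xi\in E_j$, then
$|y(\xi)|\leq16\kappa\theta_j$, by \eqref{V}. Using \eqref{hardy} again, we get
\[
\Vert y\Vert_\infty\leq16\kappa^2,\qquad\Vert y\Vert_2\leq16\sqrt{3A}\,\kappa^2\sqrt n .
\]
As $\hat V_j$ vanishes on $Z$, the definition of $\K$ and \eqref{consequences} give
\begin{equation}\label{error term}
\Big|\sum_j\int f\Delta_j\Big|\leq16\sqrt{3A}\,\kappa^2\,\K(\hat f\ind_E)+2\rho\Vert f\Vert_2 .
\end{equation}
Finally, $R_{m^*}\geq0$ and $|\int R_{m^*}-1|\leq\rho$, so that
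$\int fR_{m^*}\leq\max f+\rho\Vert f\Vert_\infty$. Together with \eqref{decomp}, \eqref{main term} and
\eqref{error term}, this proves \eqref{gain}, with $c_1=1/(32B)$ and $C_1=16\sqrt{3A}$.\hfill$\square$

\section{Finite groups, and the link with other thin sets}

In a finite group only one scale is present, and no point has to be deleted.

\begin{corol}\label{finite groups}
Let $0<\alpha\leq1$ and $|\Gamma|=N\geq N(\alpha)$. Let $\Lambda$ contain the elements of $\Gamma$ independently,
with probabilities at most $N^{-\alpha}$. Then, with probability at least $1-2N^{-\alpha}$,
\[
\as f\leq C\,\K_{\log N}(\hat f)\leq C_\alpha\Vert f\Vert_\infty,\qquad\forall f\in{\cal P}_\Lambda .
\]
\end{corol}

\noi{\bf Proof.} We discard the event $0\in\Lambda$. Apply Proposition~\ref{one scale} to the real and imaginary
parts of $f$, with $\alpha_0=\alpha_1=\alpha$, $U=Z=\{0\}$, $I=\Omega=\Gamma\setminus\{0\}$, ${\cal F}=\{1\}$ and
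$\kappa=\min(\beta,c_1/2C_1)$. This gives the second inequality, and the first one is
\eqref{upperK}.\hfill$\square$
\medskip

By duality, every family $b$ on $\Lambda$ with $\Vert b\Vert_\infty\leq1$ and $\Vert b\Vert_2\leq\sqrt{\log N}$ is
then the restriction of the Fourier transform of a measure of norm at most $C_\alpha$. This is the counterpart,
for random rows of a character table, of the description of random polytopes obtained in \cite{LPRT} for
matrices with independent entries.

The exponent $1$ cannot be reached in Theorem~\ref{growth}. This is a quick consequence of known results,
which we include for completeness.

\begin{proposition}[{\bf Mesh condition}]\label{mesh}
If $\Lambda\subset\Z$ is stationary, there are $\alpha>0$ and $C$ such that
$|\Lambda\cap[1,N]|\leq C\,N^{1-\alpha}$ for all $N$.
\end{proposition}

\noi{\bf Proof.} Let $A=\Lambda\cap[1,N]$ and $M=|A|\geq2$. By Spencer's theorem (\cite{Sp}), any $M$ vectors of
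the unit ball of $\ell_\infty^d$, $d\geq M$, have a signed sum of norm at most $C\sqrt{M\log(2d/M)}$. Sampling on
$20N$ equidistant points, we get $f=\sum_{k\in A}\pm\e^{ikt}$ with
$\Vert f\Vert_\infty\leq C\sqrt{M\log(CN/M)}$. On the other hand, $\as f\geq c\sqrt{M\log M}$ for any $M$ distinct
frequencies (see \cite{MaPi}). So \eqref{stat} forces $\log M\leq C\log(CN/M)$.\hfill$\square$
\medskip

\noi{\bf Remark.} The set $\Lambda$ of Theorem~\ref{growth} is not $q$-Rider, and so not $q$-Sidon, for any
$q<2$, since a $q$-Rider set has $O\big((\log N)^{q/(2-q)}\big)$ points in $[1,N]$ (\cite{LQR}). It is not a
$\Lambda(q)$-set for $q>2/(1-\alpha)$ either, since a $\Lambda(q)$-set with $q>2$ has $O(N^{2/q})$ such points
(\cite{Ru}). Thus, for every $q>2$, some stationary set is not $\Lambda(q)$. Our arguments do not decide whether
every stationary set is $\Lambda(2)$.

\begin{thebibliography}{99}\footnotesize

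\bibitem{Ba} B. Barak, A. Moitra, R. O'Donnell, P. Raghavendra, O. Regev, D. Steurer, L. Trevisan,
A. Vijayaraghavan, D. Witmer and J. Wright, Beating the random assignment on constraint satisfaction problems
of bounded degree, APPROX/RANDOM 2015, 110--123.

\bibitem{Bo1} J. Bourgain, Sidon sets and Riesz products, Ann. Inst. Fourier 35 (1985), 137--148.

\bibitem{Bo2} J. Bourgain, Bounded orthogonal systems and the $\Lambda(p)$-set problem, Acta Math. 162 (1989),
227--245.

\bibitem{BIK} W. Burstein, A. Iosevich and B. Krause, Bourgain's $\Lambda(p)$ selection theorem: a greedy proof
with polynomial failure bounds, arXiv:2609.12566.

\bibitem{Dru} S. W. Drury, Sur les ensembles de Sidon, C. R. Acad. Sci. Paris 271 (1970), 162--163.

\bibitem{Fo} J. J. F. Fournier, Two UC-sets whose union is not a UC-set, Proc. Amer. Math. Soc. 84 (1982),
69--72.

\bibitem{Ka} J.-P. Kahane, Some random series of functions, 2nd ed., Cambridge University Press, 1985.

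\bibitem{LeTa} M. Ledoux and M. Talagrand, Probability in Banach spaces, Springer, 1991.

\bibitem{Le} P. Lef\`evre, On some properties of the class of stationary sets, Colloq. Math. 76 (1998), 1--18.

\bibitem{LLQR} P. Lef\`evre, D. Li, H. Queff\'elec and L. Rodr{\'\i}guez-Piazza, Thin sets of integers in
Harmonic analysis and $p$-stable random Fourier series, arXiv, February 2009.

\bibitem{LQR} D. Li, H. Queff\'elec and L. Rodr{\'\i}guez-Piazza, Some new thin sets of integers in harmonic
analysis, J. Anal. Math. 86 (2002), 105--138.

\bibitem{LPRT} A. E. Litvak, A. Pajor, M. Rudelson and N. Tomczak-Jaegermann, Smallest singular value of random
matrices and geometry of random polytopes, Adv. Math. 195 (2005), 491--523.

\bibitem{MaPi} M. B. Marcus and G. Pisier, Random Fourier series with applications to harmonic analysis, Ann. of
Math. Studies 101, Princeton University Press, 1981.

\bibitem{MS} S. J. Montgomery-Smith, The distribution of Rademacher sums, Proc. Amer. Math. Soc. 109 (1990),
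517--522.

\bibitem{Pi} G. Pisier, Sur l'espace de Banach des s\'eries de Fourier al\'eatoires presque s\^urement continues,
S\'eminaire sur la g\'eom\'etrie des espaces de Banach 1977--78, expos\'es 17--18, \'Ecole Polytechnique.

\bibitem{Ru} W. Rudin, Trigonometric series with gaps, J. Math. Mech. 9 (1960), 203--227.

\bibitem{SaZy} R. Salem and A. Zygmund, On lacunary trigonometric series, Proc. Nat. Acad. Sci. U.S.A. 33 (1947),
333--338.

\bibitem{Sp} J. Spencer, Six standard deviations suffice, Trans. Amer. Math. Soc. 289 (1985), 679--706.

\end{thebibliography}

\end{document}
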